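\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{icor}[ithm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\GK}{\operatorname{GKdim}}

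\begin{document}

\title[Cyclic cohomology of small quantum groups]{Higher brackets and the cyclic cohomology\\ of small quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the periodic Hopf-cyclic cohomology of the small quantum group of a simple Lie algebra $\g$, at a root of unity of odd order $\ell$ subject to the usual coprimality conditions, is the quotient of the enveloping algebra $U(\g)$ by its maximal ideal of infinitesimal character $\rho/\ell$. This rests on a general fact: the cyclic cohomology of a ribbon Hopf algebra has an associative product whose commutator gives the degree $-2$ bracket defined by the braiding, whereas the degree $-2$ bracket derived from string topology vanishes. With coefficients, the periodic theory makes modules over the big quantum group completely reducible and attaches a simple quotient of $U(\g)$ to each Weyl module. As an application we obtain a Bernstein inequality for the complexity of graded modules over the small quantum group.
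\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Aims and objectives}

The cohomology $\Ext_H^\bullet(\K,\K)$ of a Hopf algebra $H$ is a Gerstenhaber algebra. If the square of the antipode is conjugation by a group-like element, the bar complex is cyclic and Connes' operator $B$ generates the bracket \cite{Me}. If $H$ is braided, this bracket is zero \cite{Ta2,He}, and one expects a bracket of degree $-2$, that is, an $e_3$-algebra, in its place. Menichi conjectured this \cite{Me}, following a conjecture of Kontsevich on Gerstenhaber--Schack cohomology. The latter was established by homotopical methods in \cite{Sho,GY}; see \cite{BD} for the related case of Davydov--Yetter cohomology.

Fiorenza and Kowalzig \cite{FK1} proposed to look for this bracket in cyclic cohomology. Starting from the string topology bracket of Chas, Sullivan and Menichi, they showed that
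\begin{equation}\label{fk}
\{\!\!\{x,y\}\!\!\}=(-1)^{|x|}\,Bx\smallsmile By
\end{equation}
defines an $e_3$-algebra whenever the Gerstenhaber bracket vanishes \cite[Cor.~E]{FK1}, and they applied this to Gerstenhaber--Schack cohomology in \cite{FK2}. Two questions remain. How is the bracket that comes from a braiding related to the cyclic structure? And what is this cyclic structure for the basic non-semisimple braided Hopf algebras, the small quantum groups?

We answer both questions. A braiding defines a secondary operation of degree $-2$ on $\Ext_H^\bullet(\K,\K)$, which we call the \emph{monodromy bracket}. For a ribbon Hopf algebra, the bracket \eqref{fk} is always zero, while the monodromy bracket is in general not. It appears in cyclic cohomology as a commutator: cyclic cohomology is an associative algebra which deforms $\Ext_H^\bullet(\K,\K)$, with the periodicity operator $u$ as deformation parameter.

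For a small quantum group at a root of unity of sufficiently large order, Ginzburg and Kumar \cite{GK} identified the cohomology with the ring of functions on the nilpotent cone. Most smaller orders were treated in \cite{BNPP}, and the derived category of the principal block was described in \cite{ABG}. We show that passing to cyclic cohomology replaces these commutative rings by simple quotients of $U(\g)$, and that the order of the root of unity becomes the denominator of the infinitesimal character. This is in contrast with earlier computations of periodic Hopf-cyclic cohomology, such as those in \cite{CM,Cr}, which lead to Lie algebra (co)homology or to finite-dimensional spaces. Our computation of the periodic theory does not use \cite{BNPP} or the main theorem of \cite{GK}, and it covers orders that are excluded there.

\subsection{Main results}

We write $HC^\bullet(H)$ for the cyclic cohomology of a ribbon Hopf algebra $H$, as recalled in \S\ref{cyc}. It is a module over $\K[u]$, where $|u|=2$, and comes with a map $\pi\colon HC^\bullet(H)\to\Ext_H^\bullet(\K,\K)$. Periodic cyclic cohomology is $HP^\bullet(H)=HC^\bullet(H)[u^{-1}]$. Theorems \ref{curved} and \ref{comm} give:

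\begin{ithm}\label{A}
Let $H$ be a ribbon Hopf algebra over a field of characteristic zero.
\begin{enumerate}
\item Connes' operator vanishes on $\Ext_H^\bullet(\K,\K)$, and hence so does the bracket \eqref{fk}.
\item The monodromy bracket $\{\cdot,\cdot\}$ makes $\Ext_H^\bullet(\K,\K)$ an $e_3$-algebra.
\item $HC^\bullet(H)$ is a graded associative $\K[u]$-algebra, $\pi$ is multiplicative, and for homogeneous $x,y\in HC^\bullet(H)$ one has
\[
xy-(-1)^{|x||y|}yx=uz\qquad\text{with}\qquad \pi z=\{\pi x,\pi y\}.
\]
\end{enumerate}
\end{ithm}

Now let $\g$ be a complex simple Lie algebra with root system $\Phi$ and Weyl vector $\rho$, and let $G$ be the corresponding simply connected group. Let $\ell\geq3$ be odd, prime to the determinant of the Cartan matrix, and prime to $3$ in type $G_2$. Let $H_q$ be the small quantum group at a primitive $\ell$-th root of unity $q$, contained in Lusztig's quantum group $U_q$. For a weight $\lambda$, denote by $J_\lambda$ the unique maximal ideal of $U(\g)$ with infinitesimal character $\lambda$, normalised so that $J_\rho$ is the augmentation ideal. Our main result, a special case of Theorem \ref{main}, is the following.

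\begin{ithm}\label{B}
One has $HP^1(H_q)=0$, and there is a $G$-equivariant isomorphism of algebras
\[
HP^0(H_q)\cong U(\g)/J_{\rho/\ell}.
\]
\end{ithm}

In Corollary \ref{rees} we deduce:

\begin{icor}\label{Cc}
Under the monodromy bracket, $\Ext^2_{H_q}(\C,\C)$ contains $\g$ as a Lie subalgebra. If $\ell$ exceeds the Coxeter number, the monodromy bracket is the Kirillov--Kostant bracket of the nilpotent cone, and $HC^\bullet(H_q)$ is the Rees algebra of $U(\g)/J_{\rho/\ell}$.
\end{icor}

The proof needs coefficients. For $H_q$-modules $M,N$ on which the ribbon element acts by the same scalar, we define groups $HP^\bullet(M,N)$. They are the morphisms of a category, the \emph{periodic category}, and for $M=N=\C$ they reduce to $HP^\bullet(H_q)$. Theorems \ref{ss} and \ref{main} and Proposition \ref{gen} describe this category.

\begin{ithm}\label{D}
Let $\Delta_\nu$ be the Weyl module of highest weight $\nu$.
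\begin{enumerate}
\item $HP^0(\Delta_\nu,\Delta_\nu)\cong U(\g)/J_{(\nu+\rho)/\ell}$ and $HP^1(\Delta_\nu,\Delta_\nu)=0$.
\item In the periodic category, every finite-dimensional $U_q$-module on which the ribbon element acts by a scalar is $G$-equivariantly isomorphic to a direct sum of shifted Weyl modules.
\item Every Weyl module linked to $\Delta_\nu$ is there a retract of a finite direct sum of shifted copies of $\Delta_\nu$, and $HP^\bullet(\Delta_\nu,\cdot)$ detects the nonzero objects of the linkage class.
\end{enumerate}
\end{ithm}

Finite-dimensional $H_q$-modules are thereby turned into $\g$-modules, in general of infinite dimension. In Theorem \ref{bern} we use this to prove a statement that does not mention cyclic cohomology.

\begin{ithm}\label{E}
Let $N\neq0$ be a finite-dimensional $H_q$-module, graded by the weight lattice and belonging to the linkage class of $\nu$. If the ribbon element acts semisimply on $N$, for example if all graded endomorphisms of $N$ are scalars, then the complexity of $N$ is at least
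\[
\#\{\alpha\in\Phi^+ : \langle\nu+\rho,\alpha^\vee\rangle\notin\ell\Z\}.
\]
\end{ithm}

Several ingredients are due to others. That rotation-equivariant cohomology quantises an $E_3$-algebra is a known principle of topological field theory \cite{BBBDN}; loop rotation produces enveloping algebras in this way in \cite{BF}. Ribbon twists were used to build paracyclic objects in \cite{AM}, and curved mixed complexes enter Hopf-cyclic theory in \cite{Sha}. The classes of \S\ref{defo} are a curved variant of Eisenbud's operators \cite{Ei}, applied to the deformed categories of \cite{AJS}. We define the monodromy bracket directly and do not compare it with the $E_3$-structures of \cite{Sho,GY}.

\section{Preliminaries}\label{prelim}

In this section, we set up cyclic cohomology for mixed complexes with curvature. The field $\K$ has characteristic zero, all commutators are graded, and $u$ is a central variable of degree $2$. Fix a $\K$-algebra $\Lambda$ and a central element $c\in\Lambda$.

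\begin{dfn}
A \emph{mixed complex with curvature $c$} is a cochain complex $(P,b)$ of $\Lambda$-modules with a $\Lambda$-linear operator $B$ of degree $-1$ such that $B^2=0$ and $[b,B]=c$. A \emph{mixed resolution} of a module $M$ with $cM=0$ is a projective resolution equipped with such an operator.
\end{dfn}

The module $M$ itself is a mixed complex with $b=B=0$. Mixed resolutions are built by the usual process of killing cohomology: given a map $z$ from a projective module $F$ to the cocycles of a given degree, one adjoins $F\oplus BF$, with $bf=z(f)$ and $b(Bf)=cf-Bz(f)$. The same works in any abelian category with enough projectives, when $c$ is a natural endomorphism of the identity functor, and the modules $F$ can be taken from any class of projectives that covers all objects.

Put $D=b+uB$. Then $D^2=uc$ is central, so that
\[
CC(P,P')=\bigl(\Hom_\Lambda(P,P')[[u]],\,[D,\cdot]\bigr)
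\]
is a complex. If $P_M,P_N$ are mixed resolutions of $M,N$, the map $CC(P_M,P_N)\to CC(P_M,N)$ is a quasi-isomorphism modulo $u$, hence a quasi-isomorphism. In particular, between two mixed resolutions of $M$ there is a unique class of degree zero that is compatible with the augmentations, and it is invertible. Therefore
\[
HC^\bullet(M,N)=H^\bullet\bigl(CC(P_M,P_N)\bigr),\qquad HP^\bullet(M,N)=HC^\bullet(M,N)[u^{-1}]
\]
do not depend on the resolutions. Under composition they are the morphisms of two graded categories, the second of which we call the \emph{periodic category}. The groups $HC^n$ vanish for $n<0$, and reduction modulo $u$ gives a functor $\pi$ and Connes' exact sequence
\begin{equation}\label{sbi}
\cdots\to HC^{n-2}(M,N)\xrightarrow{u}HC^n(M,N)\xrightarrow{\pi}\Ext^n_\Lambda(M,N)\to HC^{n-1}(M,N)\to\cdots.
\end{equation}
Since $[D,B]=c$, multiplication by $c$ is zero on $HC^\bullet(M,N)$.

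\begin{rem}\label{first}
Modulo $u^2$, the identity $D^2=uc$ does not require $B^2=0$. By the argument above, the algebra $H^\bullet(CC(P,P)/u^2)$ can be computed from any projective resolution $P$ of $M$ and any $B$ with $[b,B]=c$.
\end{rem}

\begin{example}\label{bar}
The bar resolution $\Lambda\otimes\Lambda^{\otimes\bullet}\otimes M$ is a mixed resolution for
\[
B(a_0[a_1|\cdots|a_n]m)=\sum_{i=0}^n(-1)^i a_0[a_1|\cdots|a_i|c|a_{i+1}|\cdots|a_n]m .
\]
Thus $HC^\bullet(M,N)$ is the cohomology of $\Hom_\K(\Lambda^{\otimes\bullet}\otimes M,N)[u]$, with the bar differential plus $u$ times the insertion of $c$. Insertion of $c$ is a coderivation for deconcatenation, so the standard lift of a cochain to a map of bar resolutions respects this differential. Hence composition is given by the ordinary cup product. This model is exact in $M$ and in $N$. Consequently, short exact sequences of modules killed by $c$ give long exact sequences in either variable, compatible with composition.
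\end{example}

\section{Brackets for ribbon Hopf algebras}

In this section, we identify the cyclic cohomology of a ribbon Hopf algebra with one of the algebras of \S\ref{prelim} and compute its commutator to first order.

\subsection{The cyclic module}\label{cyc}

Let $H$ be a Hopf algebra with $R$-matrix $R=R^1\otimes R^2$, braiding $\sigma(x\otimes y)=R^2y\otimes R^1x$ and Drinfeld element $\mathsf d=S(R^2)R^1$. Let $v$ be a ribbon element \cite{RT}. Then $v$ is central and invertible, $S(v)=v$, $\varepsilon(v)=1$, and the \emph{twist} $\theta=v^{-1}$ acts on tensor products of modules by
\begin{equation}\label{twist}
\theta_{M\otimes N}=(\theta_M\otimes\theta_N)\,\sigma_{N,M}\sigma_{M,N}.
\end{equation}
The element $g=\mathsf dv^{-1}$ is group-like, and $S^2$ is conjugation by $g$. The reverse ribbon structure $(R_{21}^{-1},v^{-1})$ has Drinfeld element $S(\mathsf d)^{-1}=gv^{-1}$, so it leads to the same $g$.

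Let $P_n=H^{\otimes(n+1)}$ with the diagonal action. This is a simplicial $H$-module: the face $d_i$ applies the counit to the $i$-th factor, and the degeneracy $s_i$ applies the coproduct to it. It is the homogeneous form of the bar resolution of $\K$. The coinvariants $\K\otimes_HP_\bullet$ form a cyclic module for
\[
\tau(a_0\otimes\cdots\otimes a_n)=g^{-1}a_n\otimes a_0\otimes\cdots\otimes a_{n-1}.
\]
In inhomogeneous notation,
\[
\tau[a_1|\cdots|a_n]=[S(a_{1(2)}\cdots a_{n-1(2)}a_n)g\,|\,a_{1(1)}|\cdots|a_{n-1(1)}].
\]
Up to replacing $H$ by its coopposite, this is the cyclic module of \cite{KR,Ta1}. Its dual is the cyclic operad considered in \cite{Me}, and for finite-dimensional $H$ it is the Connes--Moscovici cocyclic module of the dual Hopf algebra \cite{CM}. Its Hochschild cohomology is $\Ext_H^\bullet(\K,\K)$, and we denote its cyclic cohomology by $HC^\bullet(H)$.

\begin{theorem}\label{curved}
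For $\Lambda=H$ and $c=1-\theta$, there is an isomorphism $HC^\bullet(H)\cong HC^\bullet(\K,\K)$ compatible with $u$ and $\pi$. Connes' operator is zero on $\Ext_H^\bullet(\K,\K)$.
\end{theorem}

\begin{proof}
Consider the $H$-linear automorphism $\tilde\tau=\sigma_{H^{\otimes n},H}\circ(\id\otimes\theta)$ of $P_n$. By \eqref{twist} and induction,
\[
\tilde\tau^k=\sigma_{H^{\otimes(n+1-k)},H^{\otimes k}}\circ(\id\otimes\theta_{H^{\otimes k}}),\qquad 0\leq k\leq n+1.
\]
Naturality of $\sigma$ and $\theta$ then gives, for $1\leq i\leq n$,
\[
d_i\tilde\tau=\tilde\tau d_{i-1},\quad d_0\tilde\tau=d_n,\quad s_i\tilde\tau=\tilde\tau s_{i-1},\quad s_0\tilde\tau=\tilde\tau^2s_n,\quad \tilde\tau^{n+1}=\theta .
\]
So $P_\bullet$ is a paracyclic $H$-module. On its normalised complex $\overline P$, Connes' formula defines an operator $B_+$ with $B_+^2=0$ and $[b,B_+]=1-\tilde\tau^{n+1}=c$, see \cite[\S2]{GJ}. Thus $\overline P$ is a mixed resolution of $\K$.

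In the coinvariants one has $y\otimes ax=S^{-1}(a)y\otimes x$ for $a\in H$. As $S^{-1}(R^1)R^2=S(\mathsf d)=g^{-1}v$, it follows that $\tilde\tau(x\otimes y)=g^{-1}y\otimes x$ there. Hence $\tilde\tau$ induces $\tau$, and $CC(\overline P,\K)$ is the normalised complex computing $HC^\bullet(H)$.

The reverse ribbon structure gives a second operator $B_-$ on $\overline P$, with $[b,B_-]=1-v=-vc$. Since $g$ is unchanged, $B_-$ also induces Connes' operator on $\Hom_H(\overline P,\K)$. Now $B_-+vB_+$ is a cocycle of degree $-1$ in $\End_H(\overline P)$, hence a coboundary, and it induces twice Connes' operator.
\end{proof}

From now on $HC^\bullet(H)$ carries the product given by Theorem \ref{curved}.

\subsection{The monodromy bracket}

Let $P$ be a projective resolution of $\K$. Then so is $P\otimes P$. For cocycles $x,y\in\End_H(P)$, the endomorphisms $x_1=x\otimes\id$ and $y_2=\id\otimes y$ of $P\otimes P$ represent the same classes as $x$ and $y$, and $[x_1,y_2]=0$. This is the usual proof that $\Ext_H^\bullet(\K,\K)$ is graded commutative.

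The \emph{monodromy} $\cM=\sigma^2$ is a chain automorphism of $P\otimes P$ over $\K$ that commutes with $x_1$ and $y_2$. Choose $\eta$ with $[b,\eta]=1-\cM$. Then $[\eta,x_1]$ is a cocycle, and we claim that it is exact. The quasi-isomorphism $p\colon P\otimes P\to P\otimes\K=P$ satisfies $p\cM=p$, so $p\eta$ is a cocycle of degree $-1$, hence exact. As $px_1=xp$, also $p[\eta,x_1]$ is exact, which proves the claim. The same holds for $y_2$. Choose $k_x,k'_y\in\End_H(P\otimes P)$ with
\[
[b,k_x]=-[\eta,x_1],\qquad [b,k'_y]=-[\eta,y_2].
\]

\begin{dfn}
The \emph{monodromy bracket} $\{x,y\}\in\Ext_H^{|x|+|y|-2}(\K,\K)$ is the class of
\[
[k_x,y_2]+[x_1,k'_y].
\]
\end{dfn}

This element is a cocycle because its coboundary is $-[\eta,[x_1,y_2]]=0$. The definition involves only the $R$-matrix. That the class is independent of all choices follows from the next theorem.

Let $P$ be a mixed resolution of $\K$, and put $E=H^\bullet(CC(P,P)/u^2)$. Since Connes' operator vanishes in cohomology, we have an exact sequence
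\begin{equation}\label{dual}
0\to\Ext_H^{\bullet-2}(\K,\K)\xrightarrow{u}E\to\Ext_H^\bullet(\K,\K)\to0.
\end{equation}

\begin{theorem}\label{comm}
If $\tilde x,\tilde y\in E$ lift $x,y\in\Ext_H^\bullet(\K,\K)$, then $[\tilde x,\tilde y]=u\{x,y\}$. The monodromy bracket and the cup product make $\Ext_H^\bullet(\K,\K)$ an $e_3$-algebra.
\end{theorem}

\begin{proof}
By graded commutativity, $[\tilde x,\tilde y]$ does not depend on the lifts. Choose cocycles $x+ux'$ and $y+uy'$ in $CC(P,P)/u^2$. By \eqref{twist}, the element $c$ acts on $P\otimes P$ as
\[
(1-\theta)\otimes\id+\theta\otimes(1-\theta)+(\theta\otimes\theta)(1-\cM).
\]
By Remark \ref{first}, we may therefore compute $E$ from $P\otimes P$ with the operator
\[
B'=B\otimes\id+\theta\otimes B+(\theta\otimes\theta)\eta.
\]
As $\theta$ commutes with all $H$-linear endomorphisms of $P$, the elements
\[
\tilde x=x_1+u\bigl(x'\otimes\id+(\theta\otimes\theta)k_x\bigr),\qquad
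\tilde y=y_2+u\bigl(\theta\otimes y'+(\theta\otimes\theta)k'_y\bigr)
\]
commute with $b+uB'$ modulo $u^2$, and
\[
[\tilde x,\tilde y]=u\,(\theta\otimes\theta)\bigl([k_x,y_2]+[x_1,k'_y]\bigr).
\]
Since $\theta\otimes\theta$ is homotopic to the identity, the first assertion follows. Together with \eqref{dual}, it implies that the bracket is well defined, graded skew-symmetric, and a derivation in each variable.

For the Jacobi identity, choose a contraction of $\End_H(P)$ onto its cohomology. By the perturbation lemma and homotopy transfer, the commutator of $CC(P,P)$ induces a $\K[u]$-linear $L_\infty$-structure $(l_n)$ on $\Ext_H^\bullet(\K,\K)[u]$. We know that $l_1\equiv0$ and $l_2\equiv u\{\cdot,\cdot\}$ modulo $u^2$. The relation in arity three expresses the Jacobiator of $l_2$ through composites of $l_1$ and $l_3$. Taking the coefficient of $u^2$, we see that it suffices to prove $l_3\equiv0$ modulo $u$.

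Modulo $u$, the class $l_3(x,y,z)$ is represented by the signed cyclic sum of the terms $[h_{x,y},z]$, where $[b,h_{x,y}]=[x,y]$. As all commutators vanish in cohomology, it is independent of the resolution, the representatives and the homotopies. On $P\otimes P$, let $x$ act on the first factor and let $y$, $z$, $h_{y,z}$ act on the second. Then we can take $h_{x,y}=h_{z,x}=0$, and all three terms vanish.
\end{proof}

Applying the algebra map $HC^\bullet(H)\to E$ and \eqref{sbi}, we obtain the last part of Theorem \ref{A}.

\begin{rem}
A finite-dimensional braided Hopf algebra $H$ has a ribbon extension, obtained by adjoining a central square root of $\mathsf dS(\mathsf d)$ \cite{RT}. On the block of the trivial module this element is unipotent and already has a central square root. So the two Hopf algebras have the same cohomology and the same monodromy bracket. For Drinfeld doubles, this shows that Theorem \ref{A} applies to the Gerstenhaber--Schack cohomology of every finite-dimensional Hopf algebra \cite{Ta2}, with no condition on the antipode.
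\end{rem}

\section{The moment map for small quantum groups}

In this section, we show that the action of $G$ on the periodic category is inner, and we compute the infinitesimal character that this assigns to a Weyl module. From now on $\K=\C$, and $\g$, $\ell$, $q$ are as in the introduction.

\subsection{Quantum groups at roots of unity}

Let $\h\subset\g$ be a Cartan subalgebra, $W$ the Weyl group, and $Q\subset X\subset\h^*$ the root and weight lattices, with $Q^+$ the monoid generated by the positive roots. The invariant form is normalised by $(\alpha,\alpha)=2$ for short roots. Its values on $X$ have denominators prime to $\ell$, so they can be used as exponents of $q$.

The small quantum group $H_q=H_q^-\otimes\C[Q/\ell Q]\otimes H_q^+$ is generated by $E_i$, $F_i$ and $K_\beta$, $\beta\in Q$. A \emph{graded} $H_q$-module is an $X$-graded one on which $K_\beta$ acts in weight $\mu$ by $q^{(\beta,\mu)}$. To distinguish it from the cohomological degree, we call this grading the \emph{weight}. All $U_q$-modules are finite-dimensional and of type $1$; they restrict to graded $H_q$-modules. We use the following standard facts \cite{Lu1,APW,An,GK,ABG}.

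\begin{enumerate}
\item[(Q1)] $H_q$ is a normal Hopf subalgebra of $U_q$, with quotient $U(\g)$. We write $V^{[1]}$ for the pullback of a $G$-module $V$. For $U_q$-modules $M,N$, the space $\Ext^n_{H_q}(M,N)$ is a $G$-module with invariants $\Ext^n_{U_q}(M,N)$. Every simple $H_q$-module is the restriction of a simple $U_q$-module.
\item[(Q2)] For dominant $\nu$, the Weyl module $\Delta_\nu$ has the character given by Weyl's formula, and $\Ext^\bullet_{U_q}(\Delta_\nu,\Delta_\nu)=\C$. It has a simple quotient $L_\nu$. Its other composition factors $L_{\nu'}$ satisfy $\nu'<\nu$ and are \emph{linked} to $\nu$, by which we mean that $\nu'+\rho\in W(\nu+\rho)+\ell X$.
\end{enumerate}

Let $\widetilde H_q=H_q^-\otimes\C[Q]\otimes H_q^+$ be the Hopf algebra obtained by dropping the relations $K_\beta^\ell=1$. Let $\Theta\in H_q^-\otimes H_q^+$ be the quasi-$R$-matrix. The identities \cite[4.2.5]{Lu2} that characterise $\Theta$ involve no group-like elements other than $K_{\alpha_i}^{\pm1}$, so they hold over $\widetilde H_q$ as well as over $H_q$. Hence Lusztig's Casimir element $\Omega=S(\Theta^1)\Theta^2\in\widetilde H_q$ satisfies the relations \cite[6.1.2]{Lu2}:
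\begin{equation}\label{omega}
\Omega E_i=K_{\alpha_i}^{-2}E_i\,\Omega,\qquad \Omega F_i=F_iK_{\alpha_i}^{2}\,\Omega .
\end{equation}
It has weight zero and fixes every vector killed by all the $E_i$. Of the two standard, mutually reverse ribbon structures on $H_q$, we choose the one whose twist is
\begin{equation}\label{theta}
\theta=q^{(\mu,\mu+2\rho)}\,\Omega\qquad\text{on vectors of weight }\mu.
\end{equation}
The $R$-matrix of $H_q$ also defines the braiding of $U_q$-modules \cite[Ch.~32]{Lu2}, and $\theta$ is central in $U_q$. It acts on $\Delta_\nu$ by $q^{(\nu,\nu+2\rho)}$, a scalar which depends only on the linkage class.

Fix $\zeta\in\C^\times$. We apply \S\ref{prelim} to $\Lambda=H_q$ and $c=1-\zeta^{-1}\theta$. \emph{Modules that appear as arguments of $HC$ or $HP$ are understood to be finite-dimensional and killed by $c$.} For graded modules, $HC^\bullet(M,N)$ is graded by weight, and all its weights lie in $\ell X$.

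\begin{lemma}\label{action}
For $U_q$-modules $M,N$, the group $G$ acts rationally on $HC^\bullet(M,N)$, compatibly with composition, with \eqref{sbi} and with the long exact sequences of Example \ref{bar}. An element $\xi\in\h$ acts in weight $\ell\eta$ by $\eta(\xi)$, and
\[
HC^\bullet(M,N\otimes V^{[1]})=HC^\bullet(M,N)\otimes V
\]
as $G$-modules. Moreover, $HP^\bullet(\Delta_\nu,\Delta_\nu)^G=\C[u^{\pm1}]$.
\end{lemma}

\begin{proof}
Let $U_q$ act on $H_q$ by the adjoint action, and on $\Hom_\C(H_q^{\otimes n}\otimes M,N)$ by $a\cdot f=a_{(2)}fS^{-1}(a_{(1)})$. The multiplication of $H_q$, its action on $M$ and $N$, and the insertion of the central element $c$ are $U_q$-linear. So the complex of Example \ref{bar} is a complex of $U_q$-modules, and the cup product is equivariant for the opposite coproduct. On $\Ext_{H_q}^\bullet(M,N)$ this gives the action of (Q1). By \eqref{sbi}, $HC^n(M,N)$ has a finite filtration on whose quotients $H_q$ acts trivially. As $\Ext^1_{H_q}(\C,\C)=0$, the action of $H_q$ is trivial, and $U_q$ acts through $U(\g)$. The compatibilities hold on the level of complexes. The last assertion follows from the invariant part of \eqref{sbi} and (Q2).
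\end{proof}

\subsection{Deforming the twist}\label{defo}

Fix $\xi\in\h$ and let $t$ be a variable of degree zero with $t^2=0$. Following \cite{AJS}, a \emph{deformed module} is an $X$-graded $\widetilde H_q[t]$-module on which $K_\beta$ acts in weight $\mu$ by $q^{(\beta,\mu)}(1+t\beta(\xi))$. The deformed modules killed by $t$ are the graded $H_q$-modules. Define
\[
\theta_t=q^{(\mu,\mu+2\rho)}\,(1+2t\mu(\xi))\,\Omega\qquad\text{on vectors of weight }\mu.
\]
By \eqref{omega}, $\theta_t$ commutes with the $E_i$ and $F_i$. So it is a natural automorphism of deformed modules which lifts \eqref{theta}; compare the twist of the unrolled quantum group in \cite{GP}. Unlike $\theta$, it is not periodic in the weight: if $f$ is an $\widetilde H_q[t]$-linear map of weight $\ell\eta$, then
\begin{equation}\label{shift}
\theta_t f=(1+2\ell t\,\eta(\xi))\,f\theta_t .
\end{equation}
This failure of periodicity is the source of the noncommutativity of cyclic cohomology.

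\begin{prop}\label{y}
Every graded module $M$ has a class $y_M(\xi)\in HC^2(M,M)$ of weight zero with the following properties.
\begin{enumerate}
\item If $f\in HC^\bullet(M,N)$ has weight $\ell\eta$, then $y_N(\xi)f-fy_M(\xi)=\eta(\xi)\,uf$.
\item If $M=M_t/tM_t$ for a deformed module $M_t$ that is free over $\C[t]$, and $\theta_t$ acts on $M_t$ by the scalar $\zeta(1+2ta)$, then $y_M(\xi)=(a/\ell)\,u$.
\end{enumerate}
\end{prop}

\begin{proof}
The deformed modules induced from $\C[Q][t]$, starting from a free $\C[t]$-module of rank one in some weight, are projective generators. They are free over $\C[t]$, their reductions modulo $t$ are projective generators for graded $H_q$-modules, and every homogeneous map between the reductions lifts.

Choose a graded mixed resolution $P$ of $M$ by sums of such reductions. Lift its terms, and lift $D$ to an operator $\widetilde D$ of degree one and weight zero. With $c_t=1-\zeta^{-1}\theta_t$ we have
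\[
\widetilde D^2-uc_t=t\,o_M
\]
for a unique $o_M\in CC^2(P,P)$. It is a cocycle, since $\widetilde D$ commutes with the left-hand side. Let $y_M(\xi)$ be the class of $o_M/2\ell$.

Let $f$ be a cocycle of weight $\ell\eta$, with homogeneous lift $\tilde f$. Then $[\widetilde D,\tilde f]=tk$ for some $k$, and \eqref{shift} gives
\[
t[D,k]=[\widetilde D^2,\tilde f]=t\,(o_Nf-fo_M)-2\ell t\,\eta(\xi)\,uf(1-c).
\]
As $c$ acts by zero in cohomology, this proves (1). Applied to the canonical isomorphism between two resolutions, it also shows that $y_M(\xi)$ is independent of the choices.

In the situation of (2), the natural endomorphism $c_t+2ta$ kills $M_t$. Take a mixed resolution of $M_t$ with this curvature. As $M_t$ is free over $\C[t]$, it reduces to a mixed resolution of $M$. For this lift $\widetilde D^2=u(c_t+2ta)$, so $o_M=2au$.
\end{proof}

We shall evaluate these classes on twisted baby Verma modules \cite[\S4]{AJS}. For $w\in W$, Lusztig's automorphism $T_w$ gives a triangular decomposition of $\widetilde H_q$ with positive roots $w\Phi^+$. Inducing a rank one module of weight $\mu$ from its Borel part, we obtain a deformed module $Z^w_t(\mu)$, free over $\C[t]$. Its reduction $Z^w(\mu)$ has character
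\begin{equation}\label{char}
e^\mu\prod_{\alpha\in w\Phi^+}\bigl(1+e^{-\alpha}+\cdots+e^{-(\ell-1)\alpha}\bigr).
\end{equation}

\begin{lemma}\label{verma}
Let $N$ be a graded module with $N_\mu\neq0$ and $N_{\mu+\beta}=0$ for all $\beta\in wQ^+\setminus\{0\}$. Then $Z=Z^w(\mu)$ is killed by $c$, and
\[
y_Z(\xi)=\tfrac1\ell\bigl(\mu+(\ell-1)(\rho-w\rho)\bigr)(\xi)\;u .
\]
The weight zero part of $HP^\bullet(Z,N)$ is $N_\mu[u^{\pm1}]$, and its parts of weight $\beta\in wQ^+\setminus\{0\}$ vanish.
\end{lemma}

\begin{proof}
The module $Z^w_t(\mu)$ is generated by a weight space of rank one, so $\theta_t$ acts on it by a scalar. There is a nonzero map $Z\to N$, so this scalar is $\zeta$ modulo $t$. By \eqref{char}, the largest weight of $Z$ for the standard order is $\mu'=\mu+(\ell-1)(\rho-w\rho)$. In that weight $\Omega$ acts as the identity. Hence the scalar is $\zeta(1+2t\mu'(\xi))$, and Proposition \ref{y}(2) gives the formula.

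By Frobenius reciprocity, $\Ext^\bullet_{H_q}(Z,N)$ is computed by the part with weights in $\ell X$ of the bar complex $\Hom_\C(I^{\otimes\bullet}\otimes\C_\mu,N)$, where $I$ is the augmentation ideal of $T_w(H_q^+)$. The weights of $I$ lie in $wQ^+\setminus\{0\}$. So in weight zero this complex is $N_\mu$, placed in degree zero, and in the weights $\beta\in wQ^+\setminus\{0\}$ it vanishes. Now use \eqref{sbi}.
\end{proof}

\subsection{The moment map}

\begin{prop}\label{moment}
For every $U_q$-module $M$ there is a $G$-equivariant linear map $m_M\colon\g\to HC^2(M,M)$ such that $[m_M(\xi),f]=u\,(\xi\cdot f)$ for all $\xi\in\g$ and $f\in HC^\bullet(M,M)$. The map $u^{-1}m_M$ is unique and extends to an equivariant algebra map
\[
\phi_M\colon U(\g)\to HP^0(M,M).
\]
For $U_q$-modules $M,N$ and $f\in HP^\bullet(M,N)$ one has
\begin{equation}\label{inner}
\phi_N(\xi)f-f\phi_M(\xi)=\xi\cdot f,\qquad\xi\in\g.
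\end{equation}
\end{prop}

\begin{proof}
The pairs $(\xi,y)\in\g\oplus HC^2(M,M)$ with $[y,f]=u\,(\xi\cdot f)$ for all $f$ form a $G$-submodule. By Proposition \ref{y}(1), its projection to $\g$ contains $\h$. As $\g$ is simple, the projection is onto. Let $m_M$ be an equivariant section. Then
\begin{equation}\label{lie}
[m_M(\xi),m_M(\xi')]=u\,(\xi\cdot m_M(\xi'))=u\,m_M([\xi,\xi']),
\end{equation}
which gives $\phi_M$. The action of $\g$ on $HP^\bullet(M,M)$ is now inner, so central elements are $G$-invariant. Two choices of $u^{-1}m_M$ differ by an equivariant map from $\g$ to the centre, and therefore agree. Finally, $\phi_{M\oplus N}(\xi)$ commutes with the two projections, which are invariant. By uniqueness it equals $\phi_M(\xi)\oplus\phi_N(\xi)$, and \eqref{inner} follows.
\end{proof}

For $\lambda\in\h^*$, let $\chi_\lambda$ be the character by which the centre $Z(\g)$ of $U(\g)$ acts on a module of highest weight $\lambda-\rho$.

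\begin{prop}\label{central}
The restriction of $\phi_{\Delta_\nu}$ to $Z(\g)$ is $\chi_{(\nu+\rho)/\ell}$.
\end{prop}

\begin{proof}
Write $\Delta=\Delta_\nu$, $\phi=\phi_\Delta$ and $\lambda=(\nu+\rho)/\ell$. By Lemma \ref{action}, $\phi$ maps $Z(\g)$ to $HP^0(\Delta,\Delta)^G=\C$, so it restricts to some character $\chi$. For $\xi\in\h$, the difference $u^{-1}y_\Delta(\xi)-\phi(\xi)$ is central, hence invariant, hence a scalar $\kappa(\xi)$.

For $w\in W$, consider $HP^0(Z^w(w\nu),\Delta)$ as a left $\g$-module through $\phi$. By Lemma \ref{verma}, its weight zero part is spanned by a vector $x_w\neq0$, which is killed by the root spaces $\g_\alpha$ with $\alpha\in w\Phi^+$. By Proposition \ref{y}(1) and Lemma \ref{verma},
\[
\phi(\xi)\,x_w=\Bigl(\tfrac1\ell\bigl(w\nu+(\ell-1)(\rho-w\rho)\bigr)(\xi)-\kappa(\xi)\Bigr)x_w .
\]
In particular $\kappa$ is linear. Put $\delta=(1-1/\ell)\rho-\kappa$. Then $x_w$ is a highest weight vector for the positive system $w\Phi^+$, on which $\h$ acts by $w\lambda-w\rho+\delta$. The Weyl vector of this positive system is $w\rho$, so
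\[
\chi=\chi_{w\lambda+\delta}\qquad\text{for every }w\in W.
\]
Evaluating on the quadratic Casimir element, we find that $(w\lambda,\delta)$ is independent of $w$. It is then zero, since $\sum_ww\lambda=0$. The vectors $w\lambda$ span $\h^*$, so $\delta=0$.
\end{proof}

\section{Periodic cyclic cohomology of small quantum groups}

In this section, we prove the remaining results of the introduction. Distinct Weyl modules have distinct infinitesimal characters, which forces complete reducibility. These characters are all regular, which in turn determines the endomorphism algebras.

\subsection{Complete reducibility}

We write $HP_G^\bullet(M,N)$ for the $G$-invariants of $HP^\bullet(M,N)$. They form a graded vector space over the graded field $\C[u^{\pm1}]$.

\begin{theorem}\label{ss}
One has $HP_G^\bullet(\Delta_\nu,\Delta_{\nu'})=0$ for $\nu\neq\nu'$. For every $U_q$-module $M$ killed by $c$, there are finitely many homogeneous morphisms $i_k\in HP_G^\bullet(\Delta_{\nu_k},M)$ and $p_k\in HP_G^\bullet(M,\Delta_{\nu_k})$ such that
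\[
p_ji_k=\delta_{jk},\qquad\sum_k i_kp_k=\id_M,\qquad \ch M=\sum_k(-1)^{|i_k|}\ch\Delta_{\nu_k}.
\]
\end{theorem}

\begin{proof}
By \eqref{inner}, an invariant morphism intertwines the maps $\phi$. The weights $(\nu+\rho)/\ell$ and $(\nu'+\rho)/\ell$ are distinct and lie in the open dominant chamber, so their infinitesimal characters differ. The first claim thus follows from Proposition \ref{central}.

By (Q2) and induction on the highest weight, all $U_q$-modules killed by $c$ are obtained from Weyl modules killed by $c$ by finitely many extensions and cokernels of injections. By the long exact sequences, $\bigoplus_\nu HP_G^\bullet(\Delta_\nu,M)$ therefore has finite rank over $\C[u^{\pm1}]$. Moreover, the integer
\[
\dim HP_G^0(\Delta_\nu,M)-\dim HP_G^1(\Delta_\nu,M)
\]
is the coefficient of $\ch\Delta_\nu$ in $\ch M$, because both are additive in $M$ and they agree on Weyl modules.

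Let $(i_k)$ be the union of homogeneous bases of the spaces $HP_G^\bullet(\Delta_\nu,M)$. Composition with the $i_k$ gives a map
\[
\bigoplus_kHP_G^{\bullet-|i_k|}(N,\Delta_{\nu_k})\longrightarrow HP_G^\bullet(N,M).
\]
It is bijective when $N$ is a Weyl module, by the first claim and Lemma \ref{action}. By the five lemma it is bijective for all $N$. Surjectivity for $N=M$ gives $p_k$ with $\sum i_kp_k=\id_M$. Injectivity for $N=\Delta_{\nu_k}$ then gives $p_ji_k=\delta_{jk}$.
\end{proof}

\subsection{The endomorphism algebra of a Weyl module}

\begin{theorem}\label{main}
Let $\nu$ be dominant and $\lambda=(\nu+\rho)/\ell$. Then $HP^1(\Delta_\nu,\Delta_\nu)=0$, and the moment map induces an isomorphism
\[
U(\g)/J_\lambda\xrightarrow{\ \sim\ }HP^0(\Delta_\nu,\Delta_\nu).
\]
\end{theorem}

\begin{proof}
Write $\Delta=\Delta_\nu$ and $A=HP^0(\Delta,\Delta)\oplus HP^1(\Delta,\Delta)$. Through $\phi_\Delta$, this is a $U(\g)$-bimodule with infinitesimal character $\chi_\lambda$ on both sides. By \eqref{inner}, its adjoint action is the differential of the action of $G$, and so is locally finite.

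Let $V$ be a finite-dimensional $G$-module. The $U_q$-module $M=\Delta\otimes V^{[1]}$ restricts to a sum of copies of $\Delta$ over $H_q$, so it is killed by $c$. By Lemma \ref{action},
\[
HP^0(\Delta,M)\oplus HP^1(\Delta,M)=A\otimes V
\]
as a $G$-module and as a right $U(\g)$-module. By \eqref{inner}, these two structures determine the left action through $\phi_M$: it is the tensor product of the left action on $A$ and the action on $V$. Theorem \ref{ss} and Proposition \ref{central} give
\[
\phi_M(z)=\sum_k\chi_{(\nu_k+\rho)/\ell}(z)\,i_kp_k,\qquad z\in Z(\g).
\]
So the left module $A\otimes V$ is a direct sum of modules with regular infinitesimal characters. The same then holds for $Y\otimes V$, for every subquotient $Y$ of the bimodule $A$.

By Lemma \ref{hc} in the appendix, every nonzero such $Y$ has a nonzero $G$-invariant vector. But taking invariants is exact, and $A^G=\C\cdot\id$. Hence $A$ is a simple bimodule, generated by $\id$. This means that $HP^1(\Delta,\Delta)=0$ and that $\phi_\Delta$ is surjective, with kernel a maximal ideal. That ideal contains $\ker\chi_\lambda$, so it is $J_\lambda$.
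\end{proof}

For $\nu=0$ and $\zeta=1$ this is Theorem \ref{B}, in view of Theorem \ref{curved}. Let $\cN$ be the nilpotent cone, and let $F_\bullet$ denote the Poincar\'e--Birkhoff--Witt filtration.

\begin{cor}\label{rees}
The map $\pi m_\C\colon\g\to\Ext^2_{H_q}(\C,\C)$ is an injective morphism of Lie algebras. If $\ell$ exceeds the Coxeter number, then $HC^\bullet(H_q)$ vanishes in odd degrees,
\[
HC^{2n}(H_q)\cong F_n\bigl(U(\g)/J_{\rho/\ell}\bigr)
\]
compatibly with products, and the monodromy bracket on $\Ext^\bullet_{H_q}(\C,\C)\cong\C[\cN]$ is the Kirillov--Kostant bracket.
\end{cor}

\begin{proof}
By \eqref{lie} and Theorem \ref{comm}, $\pi m_\C$ is a morphism of Lie algebras. If it were zero, $m_\C$ would take values in $\C u$ and would vanish by equivariance. The infinitesimal character of $\phi_\C$ would then be $\chi_\rho$, which differs from $\chi_{\rho/\ell}$.

If $\ell$ exceeds the Coxeter number, then $\Ext^\bullet_{H_q}(\C,\C)\cong\C[\cN]$ as $G$-algebras, with the linear functions in degree two \cite{GK}. By \eqref{sbi}, $HC^\bullet(H_q)$ is concentrated in even degrees, $u$ is injective on it, and its quotient by $u$ is $\C[\cN]$. The map $\pi m_\C$ identifies $\g$ with the linear functions, which determines the bracket. It also shows that $HC^\bullet(H_q)$ is generated by $u$ and $m_\C(\g)$. So $u^{-n}$ maps $HC^{2n}(H_q)$ bijectively onto $\phi_\C(F_nU(\g))$.
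\end{proof}

\begin{example}
For $\g=\mathfrak{sl}_2$, the algebra $HC^\bullet(H_q)$ is generated over $\C[u]$ by three classes $e,f,h$ of degree two, with defining relations
\[
[h,e]=2ue,\quad[h,f]=-2uf,\quad[e,f]=uh,\quad ef+fe+\tfrac12h^2=\tfrac12\bigl(\ell^{-2}-1\bigr)u^2 .
\]
The ordinary cohomology and its bracket are the same for all $\ell$, whereas the cyclic cohomology determines $\ell$.
\end{example}

\subsection{A Bernstein inequality}

Let $\nu$ be dominant and $\zeta=q^{(\nu,\nu+2\rho)}$. We say that an $H_q$-module belongs to the \emph{linkage class} of $\nu$ if its composition factors are restrictions of modules $L_{\nu'}$ with $\nu'$ linked to $\nu$. On such a module, $\theta$ acts semisimply if and only if $c$ acts by zero.

\begin{prop}\label{gen}
If $\nu'$ is dominant and linked to $\nu$, then $\Delta_{\nu'}$ is a retract, in the periodic category, of a finite direct sum of shifted copies of $\Delta_\nu$. If $N$ belongs to the linkage class of $\nu$ and $HP^\bullet(\Delta_\nu,N)=0$, then $HP^\bullet(N,N)=0$.
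\end{prop}

\begin{proof}
Put $\lambda=(\nu+\rho)/\ell$ and $\lambda'=(\nu'+\rho)/\ell$. By Weyl's formula, the coefficient of $\ch\Delta_{\nu'}$ in $\ch(\Delta_\nu\otimes V^{[1]})$ is
\begin{equation}\label{brauer}
\sum_{w}\operatorname{sgn}(w)\dim V_{w\lambda'-\lambda},
\end{equation}
where $w$ runs over the elements of $W$ with $w\lambda'-\lambda\in X$. By \eqref{stab}, these form a coset of the reflection group $W_\lambda$. As $\lambda$ and $\lambda'$ are regular, the length of $w\lambda'-\lambda$ is minimal for exactly one $w$ in this coset, the one for which $w\lambda'$ and $\lambda$ lie in the same chamber of $W_\lambda$. If we replace $\ch V$ in \eqref{brauer} by the $W$-orbit sum of this shortest weight, we get $\pm1$. Orbit sums are virtual characters, so \eqref{brauer} is nonzero for some $V$. The first claim now follows from Theorem \ref{ss}.

If $HP^\bullet(\Delta_\nu,N)=0$, it follows that $HP^\bullet(\cdot,N)$ vanishes on all linked Weyl modules. By (Q2) and the long exact sequences, it then vanishes on all linked simple modules, and finally on $N$.
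\end{proof}

The \emph{complexity} of $N$ is the least integer $s\geq0$ such that $\sum_{j\leq n}\dim\Ext^j_{H_q}(L,N)=O(n^s)$ for all simple modules $L$.

\begin{theorem}\label{bern}
Let $N\neq0$ be a finite-dimensional graded $H_q$-module in the linkage class of $\nu$, on which $\theta$ acts semisimply. Then the complexity of $N$ is at least $|\Phi^+|-|\Phi^+_\lambda|$, where $\Phi_\lambda$ is the integral root system of $\lambda=(\nu+\rho)/\ell$.
\end{theorem}

\begin{proof}
Lemma \ref{verma}, applied to a maximal weight of $N$, shows that $N$ is nonzero in the periodic category. By Proposition \ref{gen}, there is some $x\in HC^r(\Delta_\nu,N)$ whose image in $HP^r(\Delta_\nu,N)$ is nonzero. It generates a nonzero right module $Y$ over the algebra $U(\g)/J_\lambda$. This algebra is simple, so \eqref{gk} gives
\[
\GK Y\geq\tfrac12\GK U(\g)/J_\lambda=|\Phi^+|-|\Phi_\lambda^+|.
\]
On the other hand, $x\cdot F_nU(\g)$ lies in the image of $u^{-n}HC^{r+2n}(\Delta_\nu,N)$. By \eqref{sbi},
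\[
\dim\bigl(x\cdot F_nU(\g)\bigr)\leq\sum_{j\leq r+2n}\dim\Ext^j_{H_q}(\Delta_\nu,N)=O(n^s),
\]
where $s$ is the complexity of $N$. Hence $\GK Y\leq s$.
\end{proof}

\begin{rem}
The hypothesis on $\theta$ cannot be dropped, as projective modules show. If $\ell$ exceeds the Coxeter number and $\Phi_\lambda$ is empty, the bound $|\Phi^+|=\frac12\dim\cN$ is attained by the baby Verma modules. Indeed, they are induced from the Borel part of $H_q$, whose cohomology has Krull dimension $|\Phi^+|$ \cite{GK}.
\end{rem}

\appendix

\section{Basic facts on enveloping algebras}

Here we collect what is needed about $U(\g)$. Throughout, $\lambda=(\nu+\rho)/\ell$ with $\nu\in X$ dominant, so that $\lambda$ is dominant and regular. Let
\[
\Phi_\lambda=\{\alpha\in\Phi:\langle\lambda,\alpha^\vee\rangle\in\Z\}
\]
be its integral root system, with Weyl group $W_\lambda$. It is standard that $W_\lambda$ consists of the $w\in W$ with $w\lambda-\lambda\in Q$. In our case $\ell(w\lambda-\lambda)\in Q$ for all $w$, and $\ell$ is prime to the order of $X/Q$. Therefore
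\begin{equation}\label{stab}
W_\lambda=\{w\in W:w\lambda-\lambda\in X\}.
\end{equation}

Let $M(\mu)$ be the Verma module of highest weight $\mu-\rho$, and $L(\mu)$ its simple quotient. The annihilator $J_\lambda$ of $L(\lambda)$ is the unique maximal ideal containing $\ker\chi_\lambda$. One has
\begin{equation}\label{gk}
\GK U(\g)/J_\lambda=|\Phi|-|\Phi_\lambda|,\qquad \GK U(\g)/\operatorname{Ann}Y\leq2\GK Y
\end{equation}
for every finitely generated $U(\g)$-module $Y$. See \cite[Kap.~5, 9, 10]{Ja} for the statements on $J_\lambda$, and \cite[Ch.~9]{KL} for the inequality, which is due to Gabber. We also use two theorems on category $\mathcal O$.

\begin{enumerate}
\item[(O1)] Consider the finitely generated $U(\g)$-bimodules with locally finite adjoint action that are killed on the right by $\ker\chi_\lambda$. The functor $Y\mapsto Y\otimes_{U(\g)}M(\lambda)$ is an equivalence from this category to the category of modules in $\mathcal O$ with weights in $\lambda+X$ \cite[Thm.~5.9]{BG}.
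\item[(O2)] Let $\alpha$ be a simple root of $\Phi_\lambda^+$, and let $\lambda'\in\lambda+X$ pair to zero with $\alpha^\vee$ and positively with the other simple coroots of $\Phi_\lambda^+$. If $w\in W_\lambda$ and $w\alpha<0$, then the translation functor from $\lambda$ to $\lambda'$ sends $L(w\lambda)$ to $L(w\lambda')$ \cite[4.12]{Ja}.
\end{enumerate}

A weight $\lambda'$ as in (O2) exists for every $\alpha$. Indeed, $\alpha^\vee$ maps $X$ onto $\Z$, so some element of $\lambda+X$ pairs to zero with it. One then adds a large element of $X$ that is orthogonal to $\alpha$ and positive on the other simple coroots of $\Phi_\lambda^+$.

\begin{lemma}\label{hc}
Let $Y\neq0$ be a $U(\g)$-bimodule with locally finite adjoint action and infinitesimal character $\chi_\lambda$ on both sides. Assume that, for every finite-dimensional $\g$-module $V$, the left module $Y\otimes V$ is a direct sum of modules with regular infinitesimal characters. Then $Y$ contains a nonzero vector that is invariant under the adjoint action.
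\end{lemma}

\begin{proof}
The hypotheses pass to subquotients, and taking invariants is exact. So we may assume that $Y$ is simple. By (O1) and \eqref{stab}, $Y\otimes_{U(\g)}M(\lambda)\cong L(w\lambda)$ for some $w\in W_\lambda$.

Suppose that $w\neq1$. Then $w\alpha<0$ for some simple root $\alpha$ of $\Phi_\lambda^+$. By (O2), for a suitable $V$ the module
\[
L(w\lambda)\otimes V\cong(Y\otimes V)\otimes_{U(\g)}M(\lambda)
\]
has a nonzero summand with the singular infinitesimal character $\chi_{\lambda'}$. This contradicts the assumption, so $w=1$.

The invariant vectors of $Y$ correspond to the bimodule maps $U(\g)/U(\g)\ker\chi_\lambda\to Y$. By (O1), these form the space $\Hom_\g(M(\lambda),L(\lambda))=\C$.
\end{proof}

\end{document}
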